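\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\trk}{\operatorname{trk}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[The toral rank of moment angle manifolds]
{Free torus actions and the toral rank of moment angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a simple $n$-polytope with $m$ facets. We prove that the toral rank
of its moment angle manifold equals $m-n$ if $m-n\leq 3$ or if $P$ is flag.
For $m-n=4$ there is no bound at all: tori of arbitrarily large rank act
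smoothly and freely on such manifolds.
\end{abstract}

\maketitle

\section{Introduction}

To a simple $n$-polytope $P$ with $m$ facets, Davis and Januszkiewicz
\cite{daja} attached a closed $(m+n)$-dimensional manifold $Z_P$ with an action
of the torus $T^m$, now called the moment angle manifold of $P$. An action is
\emph{almost free} if its isotropy groups are finite. The largest subtori of
$T^m$ acting almost freely on $Z_P$ have rank $m-n$ \cite[Section 4.8]{bupa}.
The largest rank of a freely acting subtorus is the Buchstaber number
$s(P)\leq m-n$, see \cite{ay,er}.

The \emph{toral rank} $\trk(M)$ of a closed manifold $M$ takes all actions into
account. It is the largest $r$ for which $T^r$ acts smoothly and almost freely
on $M$. Halperin \cite{ha} conjectured that $\dim H^*(M;\Q)\geq 2^{\trk(M)}$.
Ustinovskii \cite{us} and Cao and L\"u \cite{calu} proved that
\begin{equation}\label{ucl}
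\dim H^*(Z_P;\Q)\geq 2^{m-n},
\end{equation}
which is Halperin's inequality for subtori of $T^m$. This would give the full
conjecture for $Z_P$ if one knew that $\trk(Z_P)=m-n$. As far as we know, it has
remained open whether this equality always holds, and even whether $\trk(Z_P)$
is bounded by a function of $m-n$. We answer both questions.

\begin{thm}\label{main}
For an integer $c\geq 1$ the following are equivalent.
\begin{itemize}
\item[(i)] $c\leq 3$.
\item[(ii)] $\trk(Z_P)=c$ for every simple polytope $P$ with $m-n=c$.
\item[(iii)] The toral ranks of the manifolds $Z_P$ with $m-n=c$ are bounded.
\item[(iv)] The ranks of the tori which act smoothly and freely on some $Z_P$
with $m-n=c$ are bounded.
\end{itemize}
\end{thm}

In particular, for every $r$ there is a polytope with $s(P)\leq 4$ such that
$Z_P$ is the total space of a smooth principal $T^r$-bundle.

A polytope is \emph{flag} if any set of pairwise intersecting facets has a common
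point. For these polytopes the number of facets plays no role.

\begin{thm}\label{flag}
If $P$ is a flag simple polytope, then $\trk(Z_P)=m-n$.
\end{thm}

Together with \eqref{ucl} we obtain the following.

\begin{cor}
If $P$ is flag or $m\leq n+3$, then Halperin's conjecture holds for all smooth
almost free torus actions on $Z_P$.
\end{cor}

We do not decide Halperin's conjecture for the remaining moment angle manifolds.
Our examples satisfy it, but they show that \eqref{ucl} is not enough to prove it.

The examples are connected sums of products of two spheres. Free torus actions on
connected sums of this kind were studied by Galaz-Garc\'{\i}a and Reiser
\cite{gare}. Our construction starts instead from monomial ideals, whose Betti
numbers we decompose. We identify the resulting manifolds by means of the
$h$-cobordism theorem, as Gitler and L\'opez de Medrano do in \cite{gilo}.

Section \ref{models} introduces the spaces and polytopes we need.
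Section \ref{poincare} establishes an identity between their Poincar\'e
polynomials, and Section \ref{geometric} turns this identity into a free action.
The upper bounds and the proofs of both theorems are in the last section.

We write $p_X(t)$ for the rational Poincar\'e polynomial of a space $X$, and
$[s]=\{1,\dots,s\}$. In Sections \ref{models}--\ref{geometric} we fix $r\geq 2$ and
an even integer $N\geq r$, and we put $h=2rN$.

\section{Models from monomial ideals}\label{models}

For a simplicial complex $K$ on a finite set, the moment angle complex $Z_K$
consists of the points $z$ of the unit polydisc with $\{v: |z_v|<1\}\in K$. It is
a deformation retract of the space $U(K)$ of all complex vectors $z$ with
$\{v: z_v=0\}\in K$. Suppose that all singletons are faces. Then $Z_K$ is simply
connected, see \cite[Chapter 4]{bupa} for these facts. Moreover, writing
$K_\omega$ for the full subcomplex on $\omega$, we have by \cite{bbcg}
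\begin{equation}\label{split}
\Sigma Z_K\simeq\bigvee_{\omega\notin K}\Sigma^{|\omega|+2}|K_\omega| .
\end{equation}
Hochster's formula gives the graded Betti numbers of the Stanley--Reisner ring
over a field $k$ as
$\beta_{ij}=\sum_{|\omega|=j}\dim\widetilde H_{j-i-1}(K_\omega;k)$. For $k=\Q$ it
follows that
\begin{equation}\label{betti}
p_{Z_K}(t)=\sum_{i,j}\beta_{ij}\,t^{2j-i}.
\end{equation}

We use the vertex set $[s]\times\{0,1,\dots,3h\}$ and call $i$ the \emph{color} of
the vertex $(i,j)$. For a set $\sigma$ of vertices let $a_i(\sigma)$ be the least
$j\geq0$ with $(i,j)\notin\sigma$. Given a proper monomial ideal $I$ in the
variables $x_1,\dots,x_s$ which contains all $x_i^{3h}$, we define
$$
K(I)=\{\sigma : x_1^{a_1(\sigma)}\cdots x_s^{a_s(\sigma)}\notin I\},\qquad
Z(I)=Z_{K(I)},\qquad p_I=p_{Z(I)} .
$$
The Stanley--Reisner ideal of $K(I)$ is the polarization of $I$, and so it has the
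same graded Betti numbers as $I$ \cite[Section 1.6]{hehi}. Complexes of this kind
were studied by Murai \cite{mu}.

Let the $i$-th circle of $T^s$ multiply all coordinates of color $i$. No face
contains a whole color class. Thus every point of $Z(I)$ has a non-zero
coordinate of each color, and \emph{the action of $T^s$ on $Z(I)$ is free}. If
$I'\subset I$, then $Z(I)$ is an invariant subcomplex of $Z(I')$.

\begin{lem}\label{ideals}
For each of the following ideals $I$, the space $\Sigma Z(I)$ is homotopy equivalent
to a wedge of spheres, and $p_I$ is as stated.
\begin{itemize}
\item[(i)] For $I=(x_1^{(q_1+1)/2},\dots,x_r^{(q_r+1)/2})$ with odd numbers
$0<q_i<2N$,
$$p_I=\prod_{i=1}^r(1+t^{q_i}).$$
\item[(ii)] For the square of $\fm=(x_1,\dots,x_r)$,
$$p_{\fm^2}=1+t^3\sum_{l=1}^r l(1+t)^{l-1}.$$
\item[(iii)] For $I_0=(x_1^N,\dots,x_r^N)^{5r}$,
$$p_{I_0}=1+\sum_{i=1}^r\gamma_i\,t^{2N(5r+i-1)-i},$$
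where the $\gamma_i$ do not depend on $N$.
\item[(iv)] For the ideal $J$ in three variables spanned by the monomials
$x_1^{a_1}x_2^{a_2}x_3^{a_3}$ with $3a_1+2a_2+2a_3\geq 6h$, we have
$p_J=1+t^{4h-1}+(1+t)F$, where
$$F=\sum_{u=1}^h\bigl((6u+1)t^{4h+2u-1}+(6u-1)t^{4h+2u}\bigr).$$
\end{itemize}
The ideals in {\rm (i)} and {\rm (ii)} contain $I_0$.
\end{lem}

\begin{proof}
The last sentence is clear. In case (i), the space $Z(I)$ is the product of the
spheres $S^{q_i}$ and a disc, which gives both claims. In the other cases all
singletons are faces, so \eqref{split} and \eqref{betti} apply.

The powers of $\fm$ and the ideal $J$ are strongly stable: they are closed under
replacing a factor $x_j$ of a monomial by $x_i$ with $i<j$. For such ideals the
theorem of Eliahou and Kervaire \cite{elke} gives the Betti numbers over every
field. A minimal generator of degree $d$ whose last variable is $x_l$ contributes
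$\binom{l-1}{i-1}$ to $\beta_{i,d+i-1}$. Hence it contributes
$t^{2d-1}(1+t)^{l-1}$ to \eqref{betti}. This proves the formula in (ii). The one in
(iii) follows by applying the flat substitution $x_i\mapsto x_i^N$ to the resolution
of $\fm^{5r}$.

The minimal generators of $J$ are $x_1^{2h}$ and, for $1\leq v\leq 2h$, the products
of $x_1^{2h-v}$ with the monomials of degree $\lceil 3v/2\rceil$ in $x_2,x_3$. The
values $v=2u-1$ and $v=2u$ give the generators of degree $2h+u$. Two of these end
with $x_2$, and $6u-1$ end with $x_3$. This proves the formula in (iv).

In (ii)--(iv) the Betti numbers do not depend on the field, so every $K_\omega$ has
torsion free homology. In (ii) and (iii), each $j$ has at most one $i$ with
$\beta_{ij}\neq0$. In (iv), a subcomplex which contributes to $i=1$ is the boundary
of a simplex, and all other $K_\omega$ with $\omega\notin K$ contribute only to
$i=2,3$. So each summand of \eqref{split} is simply connected, and its reduced
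homology is free and lies in at most two consecutive degrees. Such a space is a
wedge of spheres.
\end{proof}

Next we realize $Z(J)$ by a manifold whose boundary is a moment angle manifold.
Recall that, if a simple polytope is given by linear equations in non-negative
variables, one for each facet, then $Z_P$ is the intersection of quadrics obtained
by replacing each variable by the squared modulus of a complex variable
\cite[Chapter 6]{bupa}. It is homeomorphic to $Z_K$, where $K$ is dual to the
boundary of $P$.

Put $(w_1,w_2,w_3)=(3,2,2)$. For $b\geq2$ let $P_b$ be the set of non-negative
solutions of
\begin{equation}\label{polytope}
\sum_{j=0}^{3h}y_{ij}=1\quad(i=1,2,3),\qquad
\sum_{i,j}w_i\,j\,y_{ij}+\sum_{l=1}^b y'_l=6h-\tfrac12 .
\end{equation}

\begin{lem}\label{filling}
$P_b$ is a simple polytope with $m-n=4$. The manifold $Z_{P_b}$ bounds a compact
parallelizable manifold $V_b\simeq Z(J)$ of dimension $18h+3+2b$.
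\end{lem}

\begin{proof}
A point of $P_b$ has a positive coordinate $y_{ij}$ for each $i$. If it had only three
positive coordinates, the left side of the last equation would be an integer. So
every vertex has exactly four positive coordinates, and the remaining ones are
affine coordinates on the solution space of \eqref{polytope}. Therefore $P_b$ is
simple, and each variable which vanishes somewhere on $P_b$ defines its own facet.
Every variable does vanish somewhere, whence $m-n=4$.

Let $S^{6h+1}\subset\C^{3h+1}$ be the unit sphere, let
$\mu(z)=\sum_{i,j}w_i\,j\,|z_{ij}|^2$, and put
$$
V_b=\{(z,z')\in(S^{6h+1})^3\times\C^b:\ \mu(z)+|z'|^2\leq 6h-\tfrac12\}.
$$
The critical values of $\mu(z)+|z'|^2$ are integers. Thus $V_b$ is a compact
submanifold of codimension zero in a parallelizable manifold, with boundary
$Z_{P_b}$. It deformation retracts to its subset $V'$ given by $z'=0$.

Let $a_i(z)$ be the least $j$ with $z_{ij}\neq0$, and let $U\subset(S^{6h+1})^3$ be
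defined by $\sum_i w_ia_i(z)<6h$. Then $U(K(J))\cong U\times\R_{>0}^3$. Consider the
flow which multiplies $z_{ij}$ by $e^{-\tau j}$ and normalizes the three vectors
again. Along this flow $\mu$ has negative derivative away from its critical
points, and it converges to $\sum_i w_ia_i(z)$. So $V'\subset U$, and every flow
line starting in $U\setminus V'$ crosses the level $6h-\frac12$ once and
transversally. Stopping there retracts $U$ onto $V'$ by a deformation. Hence
$V_b\simeq U\simeq Z(J)$.
\end{proof}

\section{Poincar\'e polynomials}\label{poincare}

The ideal $J$ involves only three variables. Nevertheless, its Poincar\'e polynomial
can be assembled from those of ideals in $r$ variables.

\begin{prop}\label{decomposition}
If $N$ is large enough in terms of $r$, there are finitely many ideals $I_\nu$,
$\nu\geq1$, as in Lemma \ref{ideals} {\rm (i)} and {\rm (ii)}, and integers
$e_\nu\geq4h-1$, such that
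$$
p_J=p_{I_0}+\sum_{\nu\geq1} t^{e_\nu}p_{I_\nu}.
$$
\end{prop}

\begin{proof}
Implied constants depend only on $r$. We write $R_e$ for the coefficient of $t^e$
in a polynomial $R$, and we put $\Lambda=[4h+N,\,6h-N]$. We first remove the terms
outside $\Lambda$, at the cost of a bounded error inside $\Lambda$. The large
coefficients of $F$ will then absorb this error.

{\it Step 1.} The polynomial
$$
D=1+t^{4h-1}-p_{I_0}-t^{4h-1}(1+t^{N+1})^r
$$
is supported in $\Lambda$. Indeed, the positive exponents of $p_{I_0}$ lie between
$5h-1$ and $6h-2N-r$, and $r(N+1)\leq h$. The absolute values of the coefficients
of $D$ have sum $O(1)$. Since $Z(I_0)$ carries a free torus action, we have
$p_{I_0}(-1)=0$, and so $D(-1)=0$. Thus $D/(1+t)$ is supported in $\Lambda$, and its
coefficients, being alternating partial sums of those of $D$, are $O(1)$. With
$R=F+D/(1+t)$ we get
\begin{equation}\label{step1}
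p_J=p_{I_0}+t^{4h-1}(1+t^{N+1})^r+(1+t)R .
\end{equation}
The polynomial $R$ is supported in $[4h+1,6h]$. On this interval
$|R_e-3(e-4h)|\leq C$ for a constant $C=C(r)$. For large $N$ all $R_e$ are
non-negative, because $R$ agrees with $F$ outside $\Lambda$.

{\it Step 2.} Define a polynomial $Q$ by
$$
Q_e=\max\Bigl\{0,\Bigl\lfloor\frac{3(e-4h)-C}{2^{r-1}}\Bigr\rfloor\Bigr\}
\quad\text{for }4h<e\leq6h-r+1,
$$
and $Q_e=0$ otherwise. Then $(1+t)^{r-1}Q$ is supported in $[4h+1,6h]$. Its
coefficient in degree $e$ is at most $\max\{0,3(e-4h)-C\}\leq R_e$. For
$e\leq6h-r+1$ it is at least $3(e-4h)-C-3r-2^{r-1}$. Hence
$$
R'=R-(1+t)^{r-1}Q
$$
has non-negative coefficients. They are $O(1)$, except in the top $r-1$ degrees
$6h-r+2,\dots,6h$, where they are $O(N)$.

{\it Step 3.} For every $e\in[4h+1,6h]\setminus\Lambda$ we choose $R'_e$ polynomials,
repetitions allowed, of the form
$$
t^e(1+t^{q})^{r-1}\quad\text{if }e<4h+N,\qquad
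t^e(1+t^{-q})^{r-1}\quad\text{if }e>6h-N,
$$
with $q$ odd and $N<q<2N$. If $e\leq6h-r+1$, we always take $q=N+1$. For each of the
top $r-1$ degrees we distribute the choices evenly over the $N/2$ possible values
of $q$. Thus every pair $(e,q)$ is used $O(1)$ times. Let $L$ be the sum of all
chosen polynomials.

Apart from $t^e$, each of them has all its terms in $\Lambda$, because $q>N$ and
$(r-1)q\leq h-2N$. A given degree $f\in\Lambda$ receives contributions only from
pairs with $f=e\pm jq$ for some $1\leq j<r$. There are $O(1)$ such pairs, since
either $q=N+1$ or $e$ is one of the top degrees. It follows that $R''=R'-L$ is
supported in $\Lambda$ and has coefficients $O(1)$, of either sign.

{\it Step 4.} By Lemma \ref{ideals} (ii) we have $p_{\fm^2}=(1+t)G$ with
$$
G=1-t+t^2+t^3\sum_{l=2}^r l(1+t)^{l-2},\qquad G(-1)=1 .
$$
So $G$ is a unit of $\Z[t]/((1+t)^{r-1})$. Each class in this ring is represented by
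a polynomial with non-negative coefficients: choose a representative of degree less
than $r-1$ and add a large integer multiple of $(1+t)^{r-1}$. We can therefore write
$$
\pm1=GA_\pm+(1+t)^{r-1}B_\pm,
$$
where $A_\pm,B_\pm\in\Z[t]$ depend only on $r$, and $A_\pm$ have non-negative
coefficients. Split $R''=R_+-R_-$ into its positive and negative parts, and put
$A=R_+A_++R_-A_-$ and $B=R_+B_++R_-B_-$. Then
$$
R''=GA+(1+t)^{r-1}B .
$$
The coefficients of $A$ are non-negative. Those of $B$ are $O(1)$, and $B$ is
supported in $[4h+N,\,6h-N+O(1)]$. For large $N$ we have
$Q_e\geq(3N-C)/2^{r-1}-1$ on this interval, and so $Q+B$ has non-negative
coefficients. Altogether,
$$
(1+t)R=(1+t)^r(Q+B)+(1+t)L+p_{\fm^2}A .
$$
Inserting this into \eqref{step1} expresses $p_J-p_{I_0}$ as a sum of shifts of the
polynomials of Lemma \ref{ideals} (i) and (ii). As $p_J-p_{I_0}$ has no term of
degree below $4h-1$, all shifts are at least $4h-1$.
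\end{proof}

\section{Geometric constructions}\label{geometric}

From now on $N$ is so large that Proposition \ref{decomposition} holds. We construct
the action first up to homotopy.

\begin{lem}\label{complex}
There is a principal $T^r$-bundle $W\to X$ over a finite simplicial complex such that
$W$ and $Z(J)$ are homotopy equivalent to the same wedge of spheres. The dimensions
of these spheres lie in $[4h-1,6h+1]$.
\end{lem}

\begin{proof}
Since $I_0\subset I_\nu$, we have $Z(I_\nu)\subset Z(I_0)$. Put
$$
W=\bigl(Z(I_0)\times\{*\}\bigr)\cup\bigcup_{\nu\geq1}\bigl(Z(I_\nu)\times S^{e_\nu}\bigr)
\ \subset\ Z(I_0)\times\bigvee_{\nu\geq1} S^{e_\nu}.
$$
The torus $T^r$ acts freely on $W$ through the first factor, so $W\to X=W/T^r$ is a
principal bundle. We may regard $W$ as a compact invariant semialgebraic subset of a
representation of $T^r$. Generators of the ring of invariants identify $X$ with a
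compact semialgebraic set, which has a finite triangulation.

The first projection retracts $W$ onto its subcomplex $Z(I_0)$. The quotient
$W/Z(I_0)$ is the wedge of the spaces $Z(I_\nu)_+\wedge S^{e_\nu}$. Hence
$$
\Sigma W\simeq\Sigma Z(I_0)\vee
\bigvee_{\nu\geq1}\bigl(S^{e_\nu+1}\vee\Sigma^{e_\nu+1}Z(I_\nu)\bigr).
$$
This is a wedge of spheres by Lemma \ref{ideals}, and $p_W=p_J$ by
Proposition \ref{decomposition}. Also, $W$ is simply connected, since it arises from
$Z(I_0)$ by attaching cells of dimension at least $4h-1$.

Let $Y$ be either $W$ or $Z(J)$. Its reduced homology is free and lies in degrees
$4h-1,\dots,6h+1$, so $Y$ is $(4h-2)$-connected. By the Freudenthal theorem,
$\pi_d(Y)\to\pi_{d+1}(\Sigma Y)$ is onto for $d\leq8h-3$, which includes all these
degrees. As $\Sigma Y$ is a wedge of spheres, every reduced homology class of $Y$ is
spherical. Representing a basis by maps of spheres gives a homotopy equivalence from
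a wedge of spheres to $Y$. This wedge is determined by $p_Y=p_J$.
\end{proof}

The next lemma is a standard case of the uniqueness of high-dimensional
thickenings, compare \cite{ma,gilo}. We include the argument.

\begin{lem}\label{thick}
Let $V$ be a compact parallelizable $\ell$-manifold with simply connected boundary.
Suppose that $V\simeq\bigvee_iS^{d_i}$, where $2\leq d_i\leq\ell/2-1$. Then
$\partial V$ is diffeomorphic to the connected sum of the manifolds
$S^{d_i}\times S^{\ell-d_i-1}$.
\end{lem}

\begin{proof}
By general position the spheres are represented by disjoint embeddings in the interior
of $V$. Their normal bundles are stably trivial and have rank greater than $d_i$, so
they are trivial. Joining tubular neighborhoods by thickened arcs gives a boundary
connected sum $H$ of the $S^{d_i}\times D^{\ell-d_i}$, for which $H\to V$ is a homology
isomorphism. The closure $Y$ of $V\setminus H$ is a cobordism between the simply
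connected manifolds $\partial H$ and $\partial V$. It is simply connected by van
Kampen's theorem, and $H_*(Y,\partial H)=0$ by excision. Since $\ell\geq6$, the
$h$-cobordism theorem shows that $\partial V\cong\partial H$.
\end{proof}

\begin{cor}\label{free}
For all large $b$, the torus $T^r$ acts smoothly and freely on $Z_{P_b}$.
\end{cor}

\begin{proof}
Put $\ell=18h+3+2b$. The complex $X$ of Lemma \ref{complex} does not depend on $b$.
So for large $b$ it embeds in $\R^{\ell-r}$ with codimension at least three. Let $M$
be a smooth regular neighborhood of $X$. Then the pair $(M,\partial M)$ is
$2$-connected.

Pull back $W\to X$ along the retraction $M\to X$, and give the result the structure of
a smooth principal $T^r$-bundle $\widetilde M\to M$. Then $\widetilde M\simeq W$. The
tangent bundle of $\widetilde M$ is the sum of the pull back of $TM$ and the vertical
bundle, and both are trivial. The pair $(\widetilde M,\partial\widetilde M)$ is again
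$2$-connected, so $\partial\widetilde M$ is simply connected.

By Lemmas \ref{filling} and \ref{complex}, both $\widetilde M$ and $V_b$ satisfy the
hypotheses of Lemma \ref{thick}, with the same $\ell$ and the same $d_i$. Hence
$Z_{P_b}=\partial V_b$ is diffeomorphic to $\partial\widetilde M$, on which $T^r$ acts
freely.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{flag}}

It remains to bound the toral rank from above. Let $T^r$ act smoothly and almost
freely on a closed connected manifold $Z$, and let $S=\Q[x_1,\dots,x_r]$ with
$\deg x_i=2$. We use the minimal Hirsch--Brown model \cite{alpu}. This is the free
graded $S$-module $M=S\otimes H^*(Z;\Q)$ with an $S$-linear differential $d$ of
degree one, such that $dM\subset(x_1,\dots,x_r)M$ and $H(M)\cong H^*_{T^r}(Z;\Q)$.
Since the action is almost free, $H(M)\cong H^*(Z/T^r;\Q)$ is finite dimensional.

We also need a consequence of the acyclicity lemma of Peskine and Szpiro \cite{pesz}.
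If a complex $0\to F_l\to\dots\to F_0\to0$ of finitely generated free graded
$S$-modules has non-zero, finite dimensional homology, then $l\geq r$. For other rank
estimates for differential modules, see \cite{alpu,abi}.

\begin{prop}\label{rho}
Put $\rho=\frac14\,p_Z(1)-\frac12\,p_Z'(-1)$, and suppose that $r\geq2$. Then $\rho$
is a positive integer. If $\rho\leq2$, then $r\leq\rho+1$.
\end{prop}

\begin{proof}
We first show that $\rho$ is the rank of $d\colon M^{\rm odd}\to M^{\rm ev}$. Divide
$M$ successively by $r-1$ general linear forms. This does not change that rank, and
gives a differential module $\overline M$ over $\Q[x]$. By the long exact sequences
of these quotients, $H(\overline M)$ is finite dimensional and has Euler
characteristic zero. Here we use $r\geq2$.

As $\Q[x]$ is a graded principal ideal domain, $\overline M$ has a homogeneous basis
$a_\nu,b_\nu$ with $db_\nu=x^{l_\nu}a_\nu$. Put
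$\varepsilon_\nu=(-1)^{\deg a_\nu}$. The Euler characteristic is
$\sum_\nu\varepsilon_\nu l_\nu=0$, and
$$
p_Z(t)=\sum_\nu t^{\deg a_\nu}(1+t^{2l_\nu-1}),\qquad
p_Z'(-1)=\sum_\nu\varepsilon_\nu(2l_\nu-1)=-\sum_\nu\varepsilon_\nu .
$$
Therefore $\rho=\sum_\nu(1+\varepsilon_\nu)/2$ counts the $a_\nu$ of even degree, as
claimed.

Let $E$ be the kernel of $d\colon M^{\rm ev}\to M^{\rm odd}$. Since $H(M)$ is a torsion
module, $E$ has rank $\rho$. The basis element $1$ is a cycle by minimality. Writing
$M^{\rm ev}=S\cdot1\oplus M'$, we obtain a splitting $E=S\cdot1\oplus E'$ with
$E'=E\cap M'$. In particular $\rho\geq1$.

If $\rho=1$, then $E'=0$. If $\rho=2$, then $E'$ has rank one. It is reflexive, being
the kernel of a map of free modules, and so it is free because $S$ is factorial. In
both cases
$$
0\longrightarrow E'\longrightarrow M'\stackrel{d}{\longrightarrow}M^{\rm odd}
\stackrel{d}{\longrightarrow}E\longrightarrow0
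$$
is a complex of free modules, of length at most $\rho+1$. Its homology is $H(M)$, which
is non-zero and finite dimensional. Hence $r\leq\rho+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

To prove (iv)$\Rightarrow$(i), let $c\geq4$ and $r\geq2$. Choose $P_b$ as in
Corollary \ref{free}, and let $P$ be its product with a cube of dimension $c-4$. Then
$m-n=c$, and $T^r$ acts smoothly and freely on $Z_P=Z_{P_b}\times(S^3)^{c-4}$. As $r$
is arbitrary, (iv) fails.

To prove (i)$\Rightarrow$(ii), let $m-n=c\leq3$. The subtori of $T^m$ show that
$\trk(Z_P)\geq c$. For the converse we compute $\rho$. If $c=1$, then $Z_P=S^{2m-1}$
and $\rho=1-m\leq0$, so Proposition \ref{rho} excludes $r\geq2$.

Let $c=2$ or $3$. The Stanley--Reisner ring of the sphere dual to $\partial P$ is
Gorenstein of codimension $c$. Its total Betti numbers $\beta_i=\sum_j\beta_{ij}$ are
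therefore $(1,2,1)$ or $(1,a,a,1)$ for some $a$, respectively. The numerator
$\sum_{i,j}(-1)^i\beta_{ij}u^j$ of its Hilbert series vanishes to order $c\geq2$ at
$u=1$, so that $\sum_{i,j}(-1)^ij\beta_{ij}=0$. Now \eqref{betti} gives
$$
p_{Z_P}(1)=\sum_i\beta_i,\qquad p_{Z_P}'(-1)=\sum_i(-1)^i\,i\,\beta_i .
$$
For $c=2$ we find $\rho=1$, and for $c=3$ we find $\rho=(a+1)/2-(a-3)/2=2$.
Proposition \ref{rho} yields $\trk(Z_P)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
Let $K$ be the flag sphere dual to $\partial P$. Vylegzhanin \cite{vy} proved that, for
every flag complex $K$, the Milnor--Moore spectral sequence of $Z_K$ collapses at its
second page, whose columns are
$$
\Tor_i^{H_*(\Omega Z_K;\Q)}(\Q,\Q)\cong
\bigoplus_\omega\widetilde H_{i-1}(K_\omega;\Q).
$$
Our $K$ is an $(n-1)$-sphere, so the $n$-th column is non-zero. Thus the rational Toomer
invariant of $Z_P$, and with it the rational Lusternik--Schnirelmann category
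$\cat_0(Z_P)$, is at least $n$.

Let $T^r$ act smoothly and almost freely on $Z_P$, and put $Y=ET^r\times_{T^r}Z_P$. Both
$Z_P$ and $Y$ are simply connected, and $Z_P\to Y$ is injective on all homotopy groups.
The mapping theorem of F\'elix and Halperin \cite[Section 28]{fht} then gives
$\cat_0(Z_P)\leq\cat_0(Y)$. Moreover $H^*(Y;\Q)\cong H^*(Z_P/T^r;\Q)$ vanishes above
degree $m+n-r$. For a simply connected space this implies
$2\cat_0(Y)\leq m+n-r$ \cite[Sections 27--29]{fht}. We conclude that $2n\leq m+n-r$,
that is, $r\leq m-n$. A subtorus of $T^m$ attains this bound.
\end{proof}

\end{document}
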